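\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Def}[Lem]{Definition}
\newtheorem*{thmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Ex}[Lem]{Example}

\newcommand{\git}{/\!\!/}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Gh}{\hat{\mathsf{G}}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\Hhh}{\hat{\mathsf{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^R}
\newcommand{\QR}{QEllR}
\newcommand{\Q}{QEll}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Res}{\mathrm{Res}}
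\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\refl}{\mathrm{ref}}

\begin{document}
\title[Real quasi-elliptic power operations]{A direct construction of power operations for Real quasi-elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huan and Young that Real quasi-elliptic cohomology has power operations. To each cycle of an element of a wreath product we attach the space of solutions of one linear equation, and we take the tensor product of these spaces. The construction involves no choices and treats rotations and reflections of loops together. The axioms then hold on representatives, by canonical isomorphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and motivation}

Atiyah's power operations in $K$-theory send a vector bundle to its external tensor powers, with their symmetric group actions \cite{atiyahPow}. Their analogues in elliptic cohomology rest on the observation, used by Dijkgraaf--Moore--Verlinde--Verlinde \cite{dmvv}, that a loop in a symmetric power of an orbifold is a collection of longer loops in the orbifold, one for each cycle of a permutation. Ganter turned this observation into power operations for Tate $K$-theory \cite{ganter2007,ganter2013}, and Huan constructed the corresponding operations for quasi-elliptic cohomology $\Q^{\bullet}$ \cite{huan2018b}. Barthel, Berwick-Evans and Stapleton gave a formulation by finite covers, which they applied to field theories and complexified elliptic cohomology \cite{bbes}.

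Huan and Young introduced a Real theory $\QR^{\bullet}$, in which loops may be reflected as well as rotated and reflections act antilinearly \cite{huanyoung}. The principal construction of their paper is a system of power operations for $\QR^{\bullet}$ satisfying Real versions of the axioms of \cite{ganter2006}. This is the last of the three theorems stated in their introduction, and it is the subject of the present paper.

The proof in \cite[\S 5.3]{huanyoung} chooses a base point in each cycle and representatives for the isomorphism classes of cycles. It describes the Real centralizers in a wreath product, separately for even and odd elements, and factors each operation through several auxiliary groupoids. It then checks that an equivalence from \cite{huan2018b} is compatible with reflection. For the axioms it refers to the proof of \cite[Theorem 4.12]{huan2018b}. Ganter's treatment of the complex case \cite[\S 3.2]{ganter2013} also starts from a structure theorem for the inertia groupoid of a symmetric power, proved using base points.

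\subsection*{Main results}

Let $\Gh$ be a $\Z_2$-graded compact Lie group with ungraded group $\G$, and let $X$ be a $\Gh$-manifold, not necessarily compact.

\begin{thmIntro}[{Theorem \ref{thm:main} and Corollary \ref{cor:degrees}}]
For all $n \in \Z$ and $N \geq 0$ there are natural operations
\[
\PP_N : \QR^{n}_{\G}(X) \rightarrow \QR^{n\rho}_{\G \wr \Sigma_N}(X^N).
\]
They satisfy $\PP_0=1$ and $\PP_1 = \mathrm{id}$, obey the product and composition rules for power operations, and preserve external products.
\end{thmIntro}

Here $\rho$ is the permutation representation of $\Sigma_N$, so that $n\rho=0$ when $n=0$. In \cite{huanyoung} the degree of the target is left implicit. Remark \ref{rem:degree} shows that it cannot in general be an integer. As in \cite{huanyoung}, the theorem concerns the theory without cocycle twists.

The idea of the proof is as follows. A class in $\QR^0_{\G}(X)$ is represented by a bundle $V$ on the space of constant loops, with a rotation action $R_t$. Consider a constant loop in $X^N$ with holonomy $w \in \G \wr \Sigma_N$. A cycle $c$ of $w$ of length $k$ determines $k$ fibres of $V$, which $w$ permutes. In their direct sum we take the subspace
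\[
V_c = \{ v \mid wv = R_{1/k}\,v\},
\]
and we define the fibre of $\PP_N(V)$ to be $\bigotimes_c V_c$. A reflection replaces $w$ by $w^{-1}$ and $R_{1/k}$ by $R_{-1/k}$, so it preserves the equation. Iterating the equation gives the composition rule. No description of centralizers and no auxiliary groupoid is needed.

The passage to long loops and the rescaling of rotation by $1/k$ are taken from \cite{dmvv,ganter2007,huan2018b}. One may think of $V_c$ as a space of flat sections over a component of the covering circle considered in \cite[\S 2]{bbes}. Tensor powers of Fredholm operators are used for $KR$-theory by Berwick-Evans and Guo \cite{bg}. What we add is the use of $V_c$ in place of the fibre at a chosen base point, and the resulting proof of the axioms.

Sections \ref{sec:prelim} and \ref{sec:QR} recall definitions. The proof occupies Sections \ref{sec:wreath}--\ref{sec:degrees}. Its only outside inputs are the Fredholm description of $KR$-theory and Bott periodicity. In Section \ref{sec:compare} we recover the formulas of \cite{huanyoung}.

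\section{Preliminary material}
\label{sec:prelim}

\subsection{$\Z_2$-graded groups}

Write $\Z_2=\{\pm 1\}$. A \emph{$\Z_2$-graded group} is a group $\Gh$ with a homomorphism $\pi: \Gh \rightarrow \Z_2$, and $\G$ denotes the kernel of $\pi$. Real conjugation is the action $h \cdot g = h g^{\pi(h)} h^{-1}$ of $\Gh$ on $\G$. The stabilizer of $g$ is denoted by $C^R_{\Gh}(g)$. From now on $\Gh$ and $\Hhh$ are $\Z_2$-graded compact Lie groups. All actions are on the left.

A \emph{$\Gh$-pair} $\bX=(X,A)$ is a $\Gh$-manifold $X$, possibly with corners, together with a closed invariant subspace $A$. Products of pairs are given by $(X,A) \times (Y,B) = (X \times Y, A \times Y \cup X \times B)$.

\subsection{$K$-theory of groupoids}

Let $\mathfrak{X}$ be a local quotient groupoid with a grading $\pi:\mathfrak{X} \rightarrow B\Z_2$. A \emph{Real Hilbert bundle} on $\mathfrak{X}$ is a bundle $V$ of separable $\Z_2$-graded Hilbert spaces over the objects, with a continuous action of the morphisms. A morphism $h$ acts by a map which preserves the grading of $V$, and which is unitary if $\pi(h)=1$ and antiunitary if $\pi(h)=-1$. Put $s_+=\max(s,0)$.

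\begin{Def}
A \emph{Fredholm family} on $\mathfrak{X}$ is a Real Hilbert bundle $V$ with a continuous, equivariant, odd, self-adjoint endomorphism $F$ such that
\[
\kappa(F)=(1-F^2)_+
\]
is a norm continuous family of compact operators.
\end{Def}

Let $\mathfrak{A} \subset \mathfrak{X}$ be a closed invariant subgroupoid. The group ${}^{\pi}K^0(\mathfrak{X},\mathfrak{A})$ consists of the Fredholm families which are invertible over $\mathfrak{A}$, taken up to isomorphism, homotopy of $F$, and addition of everywhere invertible families. We often omit $F$ from the notation.

This is the theory of \cite[\S 3.1]{gomi} used in \cite{huanyoung}; see also \cite[Appendix A]{fht}. In \cite{gomi} the operator is made skew-adjoint, which one achieves by multiplying by the grading. It is also required there that $V$ be a fixed locally universal bundle $E$ and that $\Vert F \Vert \leq 1$. The first restriction is harmless because $V \oplus E \simeq E$ for every $V$, uniquely up to homotopy, and $E$ carries an invertible family, again unique up to homotopy. The second is harmless because $\kappa$ is constant along the straight line from $F$ to $\chi(F)$, where $\chi(s)=\max(-1,\min(s,1))$.

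We drop the norm bound so that the usual product is defined on representatives. Tensor products are graded and follow the Koszul sign rule.

\begin{Lem}
\label{lem:tensor}
If $(V,F)$ and $(V',F')$ are Fredholm families, then so is $(V \otimes V', F \otimes 1 + 1 \otimes F')$. It is invertible wherever $F$ or $F'$ is.
\end{Lem}

\begin{proof}
The square of the operator is $F^2 \otimes 1 + 1 \otimes F'^2$, which proves the second claim. For real numbers $a,b \geq 0$ we have
\[
(1-a-b)_+ = \phi\big((1-a)_+,(1-b)_+\big), \qquad \text{where } \phi(s,t)=(s+t-1)_+.
\]
Hence $\kappa(F \otimes 1 + 1 \otimes F')=\phi(\kappa(F) \otimes 1, 1 \otimes \kappa(F'))$. On $[0,1]^2$ the function $\phi$ vanishes along both axes, so it is a uniform limit of polynomials divisible by $st$. Each such polynomial gives a norm continuous family of compact operators, and therefore so does $\phi$.
\end{proof}

This tensor product is associative and symmetric, with unit $(\C,0)$, and induces the product in $K$-theory. In particular, we can form tensor products indexed by unordered finite sets.

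Other degrees are obtained by suspension. For $n \in \Z$, let $\bD_n$ be the pair formed by the cube $[-1,1]^{|n|}$ and its boundary. Let $\Gh$ act on it trivially if $n \leq 0$, and by the sign $\pi$ if $n>0$. Bott periodicity \cite{atiyahReal}, \cite[\S 3]{gomi} gives
\begin{equation}
\label{eq:susp}
{}^{\pi}K^n_{\Gh}(X) \simeq {}^{\pi}K^0_{\Gh}(X \times \bD_n).
\end{equation}

\section{Real quasi-elliptic cohomology}
\label{sec:QR}

We recall the definitions of \cite[\S\S 2.5, 3.2]{huanyoung}, without passing to a skeleton.

\subsection{The unoriented loop groupoid}

A \emph{loop} in a $\Gh$-manifold $X$ is a pair $\ell=(g,x)$, where $g \in \G$ has finite order and $gx=x$. Let $IX$ be the set of loops. We topologize it as the disjoint union, over Real conjugacy classes $\mathcal{O}$, of its intersections with $\mathcal{O} \times X$. The group $\R \rtimes_{\pi} \Gh$ acts on $IX$, with $\R$ acting trivially and
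\[
h(g,x) = (h g^{\pi(h)} h^{-1}, hx), \qquad h \in \Gh.
\]
The groupoid $\Lambda_{\pi}^{\refl}(X \git \Gh)$ is obtained from $IX \git (\R \rtimes_{\pi} \Gh)$ by identifying the automorphisms $1 \in \R$ and $g \in \Gh$ of each loop $(g,x)$.

Thus a Real Hilbert bundle on $\Lambda_{\pi}^{\refl}(X \git \Gh)$ is a Real Hilbert bundle $V$ on $IX \git \Gh$ with a continuous one-parameter group $R_t$ of even unitary operators on the fibres, such that
\begin{equation}
\label{eq:rotation}
h R_t = R_{\pi(h)t}\, h \quad \text{for } h \in \Gh, \qquad\qquad R_1 = g \quad \text{on } V_{(g,x)}.
\end{equation}
We call $R_t$ the \emph{rotation} of $V$.

\subsection{Definition and basic properties}

\begin{Def}
For a $\Gh$-pair $\bX=(X,A)$, set
\[
\QR^{\bullet}_{\G}(\bX) = {}^{\pi}K^{\bullet}\big(\Lambda_{\pi}^{\refl}(X \git \Gh), \Lambda_{\pi}^{\refl}(A \git \Gh)\big).
\]
\end{Def}

When $\pi$ is trivial this is $\Q^{\bullet}_{\G}(\bX)$. Choosing one $g$ in each torsion Real conjugacy class gives the presentation used in \cite{huanyoung}:
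\begin{equation}
\label{eq:components}
\QR^{\bullet}_{\G}(X) \simeq \prod_g {}^{\pi}K^{\bullet}_{\Lambda^R_{\Gh}(g)}(X^g),
\qquad
\Lambda^R_{\Gh}(g) = (\R \rtimes_{\pi} C^R_{\Gh}(g))/\langle(-1,g)\rangle.
\end{equation}
Since $\G$ acts trivially on $\bD_n$, equation \eqref{eq:susp} gives $\QR^n_{\G}(X) \simeq \QR^0_{\G}(X \times \bD_n)$.

A graded homomorphism together with an equivariant map sends loops to loops, and so induces a pullback. We write $\Res$ for pullback along a homomorphism.

A loop in $X \times Y$ for the group $\Gh \times_{\Z_2} \Hhh$ is a pair $(\ell',\ell'')$ of loops in $X$ and $Y$. The \emph{external product} $V \boxtimes W$ has fibre $V_{\ell'} \otimes W_{\ell''}$ there, with rotation $R_t \otimes R_t$. It defines a map
\[
\boxtimes:\QR^0_{\G}(\bX) \otimes \QR^0_{\Hh}(\bY) \rightarrow \QR^0_{\G \times \Hh}(\bX \times \bY).
\]

\section{Power operations for Real quasi-elliptic cohomology}
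\label{sec:power}

\subsection{Wreath products and their loops}
\label{sec:wreath}

For a finite set $S$, let $\Gh_S \leq \Gh \wr \Sigma_S$ be the subgroup of those $(\underline{h};\tau)$ for which $\pi(h_i)$ is independent of $i$. This common value is a grading, with ungraded group $\G \wr \Sigma_S$. We put $\Gh_{\varnothing}=\pi(\Gh)$. For $S=\{1,\dots,N\}$ we write $N$ in place of $S$; then $\Gh_N$ is the group $\widehat{\G \wr \Sigma_N}$ of \cite{huanyoung}.

For $u=(\underline{h};\tau)$ and $i \in S$, write $ui=\tau(i)$ and $u|_i=h_{\tau(i)}$. The group law and the action on $X^S$ are then
\begin{equation}
\label{eq:wreath}
(u'u)|_i = u'|_{ui}\; u|_i, \qquad\qquad (ux)_{ui} = u|_i\, x_i.
\end{equation}

Let $\ell=(w,x)$ be a loop in $X^S$. Denote by $\Cyc(w)$ the set of \emph{cycles} of $w$, that is, its orbits in $S$. If $i$ lies in a cycle of length $k$, put
\[
\ell_i = (w^k|_i,\, x_i).
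\]

\begin{Lem}
\label{lem:loops}
The assignment $\ell \mapsto \ell_i$ is a continuous map $I(X^S) \rightarrow IX$, and $(u\ell)_{ui}=u|_i\, \ell_i$ for all $u \in \Gh_S$.
\end{Lem}

\begin{proof}
By \eqref{eq:wreath}, the map $y \mapsto y|_i$ is a homomorphism on the stabilizer of $i$. Hence $w^k|_i$ has finite order. It fixes $x_i$ because $w^k$ fixes $x$. For $y$ in the stabilizer we also have
\[
(uyu^{-1})|_{ui}=u|_i\; y|_i\; (u|_i)^{-1}.
\]
The cycle of $uw^{\pi(u)}u^{-1}$ through $ui$ has length $k$, so taking $y=w^{k\pi(u)}$ proves the formula.

The Real conjugacy class of $w$ is a finite union of compact $\G^S$-orbits, which are therefore open in it. Along each orbit the permutation of $S$ is constant and $w^k|_i$ stays in one conjugacy class. This proves continuity.
\end{proof}

\subsection{The power operation}
\label{sec:construction}

Let $(V,F)$ be a Fredholm family on $\Lambda_{\pi}^{\refl}(X \git \Gh)$. Fix a loop $\ell=(w,x)$ in $X^S$ and a cycle $c \in \Cyc(w)$ of length $k$. The operators $F$ and $R_t$ act entrywise on $\bigoplus_{i \in c} V_{\ell_i}$. By Lemma \ref{lem:loops}, each $u \in \Gh_S$ defines a map
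\[
u: \bigoplus_{i \in c} V_{\ell_i} \rightarrow \bigoplus_{i \in uc} V_{(u\ell)_i}, \qquad (uv)_{ui}=u|_i\, v_i.
\]
These maps compose according to the group law, commute with $F$, and satisfy $uR_t=R_{\pi(u)t}u$. Since $w\ell=\ell$ and $wc=c$, we can define
\begin{equation}
\label{eq:key}
V_{\ell,c} = \Big\{ v \in \bigoplus_{i \in c} V_{\ell_i} \;\Big|\; wv = R_{1/k}\, v \Big\}.
\end{equation}
This is a graded subspace, preserved by $F$ and by $R_t$.

\begin{Lem}
\label{lem:key}
\begin{enumerate}[label=(\roman*)]
\item For each $i \in c$, evaluation $\ev_i: V_{\ell,c} \rightarrow V_{\ell_i}$ is an isomorphism.
\item Each $u \in \Gh_S$ maps $V_{\ell,c}$ onto $V_{u\ell,uc}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The space $V_{\ell,c}$ is the fixed space of the unitary operator $T=R_{-1/k}\,w$, which permutes the $k$ summands cyclically. On $V_{\ell_i}$ the operator $w^k$ acts as $w^k|_i$, which is $R_1$ by \eqref{eq:rotation}. Thus $T^k=1$, and the fixed vectors are exactly the sums $v+Tv+\dots+T^{k-1}v$ with $v \in V_{\ell_i}$. This proves (i).

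Let $T'$ be the corresponding operator for $(u\ell,uc)$. Then $uTu^{-1}=(T')^{\pi(u)}$. An operator and its inverse have the same fixed space, which proves (ii).
\end{proof}

We give $V_{\ell,c}$ the norm $\Vert v_i \Vert$, which does not depend on $i$. Each $\ev_i$ is then unitary and commutes with $F$ and $R_t$.

\begin{Def}
\label{def:P}
The $S$\textsuperscript{th} power of $V$ has fibres
\[
\PP_S(V)_{\ell} = \bigotimes_{c \in \Cyc(w)} V_{\ell,c}.
\]
Its operator is the product of the operators $F$, as in Lemma \ref{lem:tensor}. Its rotation at time $t$ is $\bigotimes_c R_{t/|c|}$. An element $u \in \Gh_S$ acts by the tensor product of the maps $V_{\ell,c} \rightarrow V_{u\ell,uc}$.
\end{Def}

The last tensor product makes sense because its factors are all linear or all antilinear, according to $\pi(u)$.

\begin{Prop}
\label{prop:welldef}
Definition \ref{def:P} gives a Fredholm family on $\Lambda_{\pi}^{\refl}(X^S \git \Gh_S)$ and induces a map
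\[
\PP_S: \QR^0_{\G}(\bX) \rightarrow \QR^0_{\G \wr \Sigma_S}(\bX^S),
\]
natural in $\Gh$ and in $\bX=(X,A)$.
\end{Prop}

\begin{proof}
The set $\Cyc(w)$ is locally constant in $\ell$. Choose one index $i$ in each cycle. By Lemma \ref{lem:key}(i), evaluation identifies $\PP_S(V)$ locally with the tensor product of the pullbacks of $V$ along the continuous maps $\ell \mapsto \ell_i$. We use these identifications as charts. Replacing $i$ by $w^mi$ changes a chart by the continuous unitary $R_{-m/k}\,w^m|_i$, where $k$ is the length of the cycle. In the charts given by the indices $i$ and $ui$, the element $u$ acts by the maps $u|_i$. Hence $\PP_S(V)$ is a Hilbert bundle with continuous rotation and $\Gh_S$-action, and its operator is Fredholm by Lemma \ref{lem:tensor}.

The first identity of \eqref{eq:rotation} holds because $|uc|=|c|$. The second holds because $R_{1/|c|}=w$ on each factor, by \eqref{eq:key}. If some $x_i$ lies in $A$ and $F$ is invertible over $A$, then the factor belonging to the cycle of $i$ is invertible, and hence so is the product.

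The construction respects isomorphisms and, by Lemma \ref{lem:tensor} with a parameter, homotopies. Let $E$ be an everywhere invertible family. Since $(V \oplus E)_{\ell,c}=V_{\ell,c} \oplus E_{\ell,c}$, expanding the tensor product gives
\[
\PP_S(V \oplus E)=\PP_S(V) \oplus E',
\]
where $E'$ is the invariant sum of the terms having at least one factor $E_{\ell,c}$. The family $E'$ is invertible by Lemma \ref{lem:tensor}. Thus $\PP_S$ is defined on classes. It is natural because the formation of $\ell_i$ and of $V_{\ell,c}$ commutes with pullback.
\end{proof}

Naturality for the inclusion $\G \hookrightarrow \Gh$ says that the operations commute with the forgetful map $\QR^0 \rightarrow \Q^0$.

\begin{Ex}
Let $\Gh=\Z_2$ act on a point, and let $q$ be the line $\C$ with $R_t=e^{2\pi \sqrt{-1}\, t}$. Take $S=\Z/N\Z$ and $w(j)=j+1$. The space \eqref{eq:key} is spanned by the vector with entries $v_j=e^{-2\pi \sqrt{-1}\, j/N}$. This vector is fixed by the reflection $j \mapsto -j$ combined with complex conjugation. The $w$-component of $\PP_N(q)$ is therefore the Real line $q^{1/N}$.
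\end{Ex}

\subsection{The axioms}
\label{sec:axioms}

\begin{Thm}
\label{thm:main}
Let $\bX$ be a $\Gh$-pair and $\bY$ an $\Hhh$-pair. For all $a \in \QR^0_{\G}(\bX)$, $b \in \QR^0_{\Hh}(\bY)$ and $M,N \geq 0$, the following identities hold.
\begin{enumerate}[label=(\roman*),itemsep=4pt]
\item $\PP_0(a)=1$ and $\PP_1(a)=a$.
\item $\PP_M(a) \boxtimes \PP_N(a) = \Res^{\G \wr \Sigma_{M+N}}_{\G \wr (\Sigma_M \times \Sigma_N)} \PP_{M+N}(a)$.
\item $\PP_N(\PP_M(a)) = \Res^{\G \wr \Sigma_{MN}}_{(\G \wr \Sigma_M) \wr \Sigma_N} \PP_{MN}(a)$.
\item $\PP_N(a \boxtimes b) = \Res^{(\G \wr \Sigma_N) \times (\Hh \wr \Sigma_N)}_{(\G \times \Hh) \wr \Sigma_N} \big(\PP_N(a) \boxtimes \PP_N(b)\big)$.
\end{enumerate}
\end{Thm}

Restricting these identities to the factors of \eqref{eq:components} gives the componentwise identities stated in \cite[\S 5.3.3]{huanyoung}.

\begin{proof}
Represent $a$ and $b$ by Fredholm families $V$ and $W$. We give an isomorphism of families in each case. In suitable charts from Proposition \ref{prop:welldef}, each of these isomorphisms only regroups tensor factors. It is therefore continuous and unitary, and it intertwines the operators. What has to be checked is that it is well defined and commutes with the rotation and the group action.

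(i) For $S=\varnothing$ the tensor product is empty. If $S$ has one element, then the equation in \eqref{eq:key} holds for all $v$, by \eqref{eq:rotation}.

(ii) Let $S=S' \sqcup S''$, and let $\ell=(\ell',\ell'')$ be a loop for $\Gh_{S'} \times_{\Z_2} \Gh_{S''}$. Its cycles are those of $\ell'$ together with those of $\ell''$, and the spaces \eqref{eq:key} are the same on both sides. Hence $\PP_S(V)_{\ell} = \PP_{S'}(V)_{\ell'} \otimes \PP_{S''}(V)_{\ell''}$, compatibly with all of the structure.

(iii) Let $S$ and $J$ be finite sets with $N$ and $M$ elements. The homomorphism $(\Gh_J)_S \rightarrow \Gh_{S \times J}$ is given by
\[
u(i,j)=(ui,\,u|_i\,j), \qquad u|_{(i,j)}=(u|_i)|_j.
\]
Fix a loop $\ell=(w,x)$ in $(X^J)^S=X^{S \times J}$ for the group $(\Gh_J)_S$, and a cycle $c \subset S$ of $w$ of length $k$.

Let $d \subset c \times J$ be a cycle of $w$ in $S \times J$, of length $km$. For $i \in c$, the set $d_i=\{j \mid (i,j) \in d\}$ is a cycle of $w^k|_i$ of length $m$, and every cycle of $w^k|_i$ arises from exactly one $d$. For $j \in d_i$, the loops $(\ell_i)_j$ and $\ell_{(i,j)}$ are both equal to $(w^{km}|_{(i,j)},x_{(i,j)})$.

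For $v \in V_{\ell,d}$, let $v^i=(v_{(i,j)})_{j \in d_i}$. By the definition of the actions,
\begin{equation}
\label{eq:slice}
(uv)^{ui}=u|_i\, v^i, \qquad u \in (\Gh_J)_S.
\end{equation}
The equation $wv=R_{1/km}v$ and its $k$\textsuperscript{th} iterate therefore give
\[
w|_i\, v^i = R_{1/km}\, v^{wi}, \qquad\qquad w^k|_i\, v^i = R_{1/m}\, v^i.
\]
The second equation says that $v^i \in V_{\ell_i,d_i}$. In the first, $R_{1/km}$ is the rotation of $\PP_J(V)$ at time $1/k$ on the factor $V_{\ell_{wi},d_{wi}}$. Tensoring the first equation over $d$ thus gives equation \eqref{eq:key} for the family $\PP_J(V)$ and the cycle $c$. No sign occurs, since $w$ preserves the label $d$ of each factor. We obtain a map
\[
\bigotimes_{d \subset c \times J} V_{\ell,d} \rightarrow \PP_J(V)_{\ell,c},
\qquad
\bigotimes_d v_d \mapsto \Big( \bigotimes_d v_d^{\,i} \Big)_{i \in c}.
\]
Its composition with $\ev_i$ is the tensor product of the maps $v \mapsto v^i$. Each of these commutes with evaluation at a point of $d_i$, and so is an isomorphism by Lemma \ref{lem:key}(i).

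Tensoring over $c$ gives $\PP_{S \times J}(V)_{\ell} \simeq \PP_S(\PP_J(V))_{\ell}$. This isomorphism is equivariant by \eqref{eq:slice}. It commutes with rotation because, on the factor labelled by $d$, the two sides use the times $t/(km)$ and $(t/k)/m$.

(iv) A loop $\ell$ in $(X \times Y)^S$ for $(\Gh \times_{\Z_2} \Hhh)_S$ determines loops $\ell'$ in $X^S$ and $\ell''$ in $Y^S$. They have the same cycles as $\ell$, and $\ell_i=(\ell'_i,\ell''_i)$. The entrywise tensor product of two solutions of \eqref{eq:key} is a solution for $V \boxtimes W$. This gives a map
\[
V_{\ell',c} \otimes W_{\ell'',c} \rightarrow (V \boxtimes W)_{\ell,c},
\qquad
v \otimes v' \mapsto (v_i \otimes v'_i)_{i \in c}.
\]
Its composition with $\ev_i$ is $\ev_i \otimes \ev_i$, so it is an isomorphism. It commutes with the rotation and the group action, since on $V \boxtimes W$ both are diagonal. Tensoring over $c$ completes the proof.
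\end{proof}

\subsection{Non-zero degrees}
\label{sec:degrees}

For $n \in \Z$, define
\[
\QR^{n\rho}_{\G \wr \Sigma_N}(X^N) = \QR^0_{\G \wr \Sigma_N}\big((X \times \bD_n)^N\big).
\]

\begin{Cor}
\label{cor:degrees}
There are natural operations $\PP_N: \QR^n_{\G}(X) \rightarrow \QR^{n\rho}_{\G \wr \Sigma_N}(X^N)$, $n \in \Z$, for which the identities of Theorem \ref{thm:main} hold with $a$ and $b$ of arbitrary degrees.
\end{Cor}

\begin{proof}
Apply Proposition \ref{prop:welldef} and Theorem \ref{thm:main} to the pairs $X \times \bD_n$ and $Y \times \bD_{n'}$, where $n$ and $n'$ are the degrees of $a$ and $b$. In (iii), the outer operation is that of the pair $(X \times \bD_n)^M$.
\end{proof}

\begin{Rem}
\label{rem:degree}
The factor of the target indexed by $w$ is
\[
{}^{\pi}K^0_{\Lambda^R_{\Gh_N}(w)}\big((X^N)^w \times \bD_n^{\Cyc(w)}\big).
\]
It has degree $n\,|\Cyc(w)|$, twisted by the permutation action of the Real centralizer on cycles. This is where the external product over cycles in \cite[\S 5.3]{huanyoung} takes its values, and it is how we read the symbol $\bullet$ there. If $8$ divides $n$, then periodicity reduces the statement to degree zero.

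In general an integer graded target is impossible. Let $\Gh=\Z_2$ act trivially on $X=S^1$, and let $a$ generate $\widetilde{KO}{}^1(S^1) \subset \QR^1(X)$. Identities (i) and (ii) say that $a \boxtimes a$ is the restriction of $\PP_2(a)$. The restriction of any integer graded $\Sigma_2$-equivariant class is invariant under the swap of $X^2$. But $a \boxtimes a$ has infinite order, and the swap changes its sign. The same phenomenon in $KR$-theory is discussed in \cite[\S 1]{bg}.
\end{Rem}

\subsection{Comparison with the earlier construction}
\label{sec:compare}

We finish by introducing base points, to recover the formulas of \cite{huanyoung}. The proof above does not depend on this section.

Let $w=(\underline{g};\sigma)$. Write each cycle as $(i_1,\dots,i_k)$, with $\sigma(i_l)=i_{l+1}$ and indices modulo $k$. Evaluation at $i_k$ identifies the corresponding factor of $\PP_N(V)_{\ell}$ with the fibre of $V$ at
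\[
\ell_{i_k}=(g_{i_k} \cdots g_{i_1},\, x_{i_k}).
\]
Suppose that $u=(\underline{h};\tau) \in C^R_{\Gh_N}(w)$, of either parity, carries this cycle to the cycle $(j_1,\dots,j_k)$, with $\tau(i_k)=j_m$. For $v$ in the given factor, Lemma \ref{lem:key}(ii) gives $uv=R_{m/k}\,w^{-m}uv$. Hence
\[
(uv)_{j_k}=R_{m/k}\,\beta\, v_{i_k}, \qquad \beta=(w^{-m}u)|_{i_k}=g_{j_1}^{-1} \cdots g_{j_m}^{-1}h_{j_m}.
\]
It follows that $[t,u] \in \Lambda^R_{\Gh_N}(w)$ acts from the first factor to the second by the morphism $[(t+m)/k,\beta]$ of $\Lambda_{\pi}^{\refl}(X \git \Gh)$.

The element $\beta$ is the one denoted in \cite[\S 5.3.2]{huanyoung} by $\beta^{(\underline{h};\tau)}_{j,i}$ when $u$ is even, and by $\hat{\beta}^{(\underline{h};\tau)}_{j,i}$ when $u$ is odd. The assignment $[t,u] \mapsto [t+m,\beta]$ is their functor $f_{(\underline{g};\sigma)}$, division by $k$ is their rescaling functor, and the tensor product over cycles is their map $\boxtimes$. Thus the $w$-component of $\PP_N$ is the operation $\PP_{(\underline{g};\sigma)}$ of \cite[\S 5.3]{huanyoung}. For trivial $\pi$ it is the operation of \cite[\S 4]{huan2018b}.

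\end{document}
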